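# Polynomial cohomology of combable groups by one straightening formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ogle and Meyer proved that polynomially bounded cohomology agrees with ordinary cohomology for groups with a synchronous combing of polynomial length, such as automatic groups. We give a short proof, with coefficients, that uses only finite sums in the bar complex and no outside results. We also show that the length condition cannot be omitted, by constructing a synchronous combing of a lattice in Sol.

## 1. The theorem

Let $G$ be a finitely generated group with word length $|g|$ and metric $d(g,h)=|g^{-1}h|$.

**Combings.** A (synchronous, or bounded) *combing* is a sequence of maps $f_t:G\to G$, $t=0,1,2,\dots$, with the following properties. The map $f_0$ is constant with value $1$. For each $g$ we have $f_tg=g$ for all large $t$. For some constant $\kappa$,
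$$d(f_tg,f_th)\le\kappa\, d(g,h),\qquad d(f_tg,f_{t+1}g)\le\kappa .$$
Let $\ell(g)$ be the number of $t$ with $f_tg\ne f_{t+1}g$. The combing has *polynomial length* if $\ell(g)=O((1+|g|)^m)$ for some $m\ge0$. Automatic groups, and all groups that are combable in the sense of [E+], have such a combing with $m=1$; see [Me, §4].

**Cochains.** An *$n$-simplex* is a tuple $\sigma=(x_0,\dots,x_n)\in G^{n+1}$. Its *size* is $|\sigma|=1+\max_i|x_i|$, and its *diameter* is $\max_{i,j}d(x_i,x_j)$.

Let $A$ be a $\mathbb Q[G]$-module with a family of seminorms. The equivariant maps $c:G^{n+1}\to A$ form the usual complex $C^*(G;A)$, which computes $H^*(G;A)$. Call $c$ *polynomial* if there is a $k$ such that $\eta(c\sigma)=O(|\sigma|^k)$ for each seminorm $\eta$ in the family. The implied constant may depend on $\eta$. Polynomial cochains form a subcomplex $PC^*(G;A)$, with cohomology $PH^*(G;A)$.

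A vector $a\in A$ is *tempered* if the $0$-cochain $g\mapsto ga$ is polynomial. The module is *tempered* if all its vectors are. Examples are $\mathbb Q$ and every normed module on which the operator norm of $g$ grows at most polynomially in $|g|$.

**Theorem 1** (Ogle [O, Theorem C]; Meyer [Me]). *If $G$ has a combing of polynomial length, then for every tempered module $A$ the comparison map*
$$PH^n(G;A)\longrightarrow H^n(G;A)$$
*is an isomorphism for all $n$. In fact, the inclusion $PC^*(G;A)\subset C^*(G;A)$ is a homotopy equivalence.*

Polynomial length and temperedness are implicit in [O]. Section 3 matches our definitions with Ogle's and shows that the statement is false if either condition is dropped.

### Previous proofs

The question comes from the work of Connes and Moscovici on the Novikov conjecture [CM].

- Ogle [O] quotes from Gersten a resolution of finite type with polynomial higher Dehn functions. He then applies a comparison theorem for seminormed resolutions, proved with two spectral sequences.
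- Meyer [Me] has the most direct proof I know. He completes the chains of bounded diameter to a complex of bornological modules over the algebra $\mathscr S(G)$ of rapidly decreasing functions. He contracts this complex by summing prisms along the combing. He then identifies polynomial cohomology with Ext over $\mathscr S(G)$, compares free bornological resolutions, and applies a change-of-rings adjunction.
- Ji–Ramsey [JR], Ji–Ogle–Ramsey [JOR2], Bader–Sauer [BS, Proposition 6.14] and López Neumann–Paucar [LP] prove comparison theorems under hypotheses on higher filling functions. Sauer–Weis [SW] give an exact-category framework for such hypotheses. These results reach more groups. To apply them to a combable group, one must first establish its finiteness properties and filling bounds.

### What is new

The proof in Section 2 writes down a homotopy inverse to the inclusion. It is precomposition with
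$$S(x_0,\dots,x_n)=H_{x_0}H_{x_1}\cdots H_{x_{n-1}}(x_n),$$
where $H_x$ is the sum of prisms along the combing based at $x$. The map $S$ sends the bar complex into itself and, in each degree, meets only finitely many orbits of simplices. One identity supplies both $H_x$ and the homotopy from $S$ to the identity, and one count supplies all the estimates. The proof therefore needs no second resolution, finiteness theorem, filling function, completion, derived functor or comparison theorem.

Two ideas are borrowed. The sum of prisms is Meyer's, adjusted here so that degenerate simplices need not be factored out. Iterated coning is the classical straightening of Thurston and Gromov [Gr], which Mineyev [Mi] adapted to hyperbolic groups.

Section 3.2 gives a synchronous combing of a Sol lattice, which I have not found in the literature. Section 4 obtains Ogle's Theorem B from the last step of the same proof. Neither section is used in Section 2. Ogle's separate statements about nilpotent groups and linearly bounded cohomology are not treated here.

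## 2. Proof of Theorem 1

Let $C_n$ be the free abelian group on the $n$-simplices, with the usual boundary $\partial$ and the diagonal action of $G$. We include the empty simplex $\varnothing$ in degree $-1$, so that $\partial(x)=\varnothing$ and $\partial\varnothing=0$. Cochains are extended linearly, and $\delta c=c\partial$. Any map $G\to G$ acts vertex by vertex as a chain map fixing $\varnothing$.

Put $x*(x_0,\dots,x_n)=(x,x_0,\dots,x_n)$. Then for every chain $u$,
$$\partial(x*u)=u-x*\partial u. \tag{1}$$

**Lemma.** *Let $f:G\to G$ be any map, and let $D:C_*\to C_*$ be a chain map with $D\varnothing=0$. Define $P=P[f,D]$ by $P\varnothing=0$ and*
$$P(x_0,\dots,x_n)=\sum_{i=0}^n(-1)^i\,f(x_0)*\cdots*f(x_i)*D(x_i,\dots,x_n). \tag{2}$$
*Then $\partial P+P\partial=D$.*

*Proof.* By (2), $P(x*u)=f(x)*\big(D(x*u)-Pu\big)$. Hence (1) gives
$$\begin{aligned}
\partial P(x*u)&=D(x*u)-Pu-f(x)*\big(Du-D(x*\partial u)-\partial Pu\big),\\
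P\partial(x*u)&=Pu-f(x)*\big(D(x*\partial u)-P\partial u\big).
\end{aligned}$$
Adding these shows that $E=D-\partial P-P\partial$ satisfies $E(x*u)=f(x)*Eu$. Since $E\varnothing=0$, we get $E=0$. ∎

**Step 1: cone along the combing.** Move the base point of the combing to $x$ by setting $f^x_t(y)=xf_t(x^{-1}y)$. Define
$$H_xu=x*f_0^xu+\sum_{t\ge0}P[f_t^x,\;f^x_{t+1}-f^x_t]\,u .$$
On a simplex, the $t$-th term vanishes unless $f_t^xy\ne f^x_{t+1}y$ for one of its vertices $y$. So the sum is finite. By (1) and the Lemma,
$$\partial H_x+H_x\partial=f_0^x+\sum_{t\ge 0}(f_{t+1}^x-f_t^x)=\mathrm{id}. \tag{3}$$

**Step 2: straighten.** Define $S\varnothing=\varnothing$ and $S(x*u)=H_xSu$. Since $H_{gx}(gu)=gH_xu$, the map $S$ is equivariant. It is a chain map, because by (3), induction on the degree, and (1),
$$\partial S(x*u)=Su-H_x\partial Su=Su-H_xS\partial u=S\partial(x*u).$$

**Step 3: count.** The following holds with constants depending only on $n$ and the combing.

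> $(\ast)$ For every $n$-simplex $\sigma$, the chain $S\sigma$ is a signed sum of $O(|\sigma|^{mn})$ simplices. Each has size $O(|\sigma|)$ and diameter at most a constant $R_n$.

For $n=0$ this holds because $S(x)=(x)$. For $n\ge1$ write $\sigma=x*\sigma'$, and let $\tau$ be one of the $O(|\sigma|^{m(n-1)})$ simplices in $S\sigma'$. The point $x$ and the $n$ vertices $y$ of $\tau$ have word length $O(|\sigma|)$.

The chain $H_x\tau$ consists of the simplex $(x,\dots,x)$, together with $2n$ signed simplices for each of at most
$$\sum_y\ell(x^{-1}y)=O(|\sigma|^m)$$
values of $t$. The simplices belonging to $t$ have their vertices in $f_t^x\tau\cup f_{t+1}^x\tau$. So their diameter is at most $R_n:=\kappa(R_{n-1}+1)$. Their size is $O(|\sigma|)$, since for all $t$
$$|f_t^xy|\le|x|+\kappa|x^{-1}y|+\max_s|f_s(1)| .$$
Summing over $\tau$ proves $(\ast)$.

**Step 4: conclude.** Put $K=P[\mathrm{id},\,S-\mathrm{id}]$, an equivariant map. By the Lemma, every cochain $c$ satisfies
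$$cS-c=(\delta c)K+\delta(cK), \tag{4}$$
where the last term is zero in degree $0$.

*For every $n$-cochain $c$, the cochain $cS$ is polynomial.* Let $F$ be the finite set of $n$-simplices with first vertex $1$ and diameter at most $R_n$. By $(\ast)$, $cS\sigma$ is a sum of polynomially many terms $\pm g\,c(\tau)$ with $\tau\in F$ and $|g|=O(|\sigma|)$. The finitely many vectors $c(\tau)$ are tempered, so the claim follows.

*If $c$ is polynomial, so is $cK$.* By (2) and $(\ast)$, $K\sigma$ is a signed sum of polynomially many simplices of size $O(|\sigma|)$.

Thus (4) shows that $c\mapsto cS$ is a homotopy inverse to the inclusion. Explicitly, a cocycle $c$ has the polynomial representative $cS=c+\delta(cK)$. A polynomial coboundary $c=\delta b$ has the polynomial primitive $bS-cK$. ∎

For an isometric action, the representative $cS$ of an $n$-dimensional class grows with degree at most $mn$. For automatic groups the degree is therefore at most $n$.

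## 3. Theorem 1 is Ogle's theorem at full strength

### 3.1 The coefficients

Ogle's p.s. modules [O, Definition 1.1.1] have seminorms $\eta_\lambda$ indexed by a $G$-set. There are constants $C,j$ such that for each $\lambda$ some $\mu$ satisfies
$$\eta_{g\lambda}(ha)\le C(1+|h|)^j\,\eta_{gh\mu}(a)\qquad(g,h\in G,\ a\in A). \tag{5}$$

His basis element $(g_0,\dots,g_n)$ of the bar resolution is our simplex $\sigma=(g_0,g_0g_1,\dots,g_0\cdots g_n)$, and its weight is comparable to $|\sigma|$. Growth is tested on basis elements [O, Note (ii) after Proposition 1.1.6]. So a cochain is p-bounded in his sense if, for some $k$,
$$\eta_{g\lambda}(c\sigma)\le C_\lambda\,|\sigma|^k(1+|g|)^k\qquad\text{for all }\lambda,g,\sigma .$$
Taking $g=1$ gives our condition. Conversely, (5) with $h=g^{-1}$ and $a=c(g\sigma)$ gives
$$\eta_{g\lambda}(c\sigma)\le C(1+|g|)^j\,\eta_\mu(c(g\sigma)).$$
Since $|g\sigma|\le(1+|g|)|\sigma|$, our condition implies his. The two complexes coincide.

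Ogle uses temperedness as his equation (2.2.8), which says that every module map from a finitely generated free module to $A$ is p-bounded. Assuming it loses nothing. For any $A$, the tempered vectors form a submodule $A^{\rm temp}$. Every polynomial cochain takes its values there, because $g\,c(\sigma)=c(g\sigma)$. So Theorem 1 gives
$$PH^*(G;A)\cong H^*(G;A^{\rm temp})$$
for every p.s. module $A$.

One cannot replace $A^{\rm temp}$ by $A$ in general. Take $G=\langle s\rangle\cong\mathbb Z$ and $A=\mathbb Q[s^{\pm1}]$, with $\|\sum a_is^i\|=\sum 2^{|i|}|a_i|$. The seminorms $\eta_U(a)=\sum_{u\in U}\|ua\|$, for finite $U\subset G$, satisfy Ogle's definition. Here $A^{\rm temp}=0$, whereas $H^1(G;A)=A/(s-1)A=\mathbb Q$.

### 3.2 The length of the combing

The term "bounded combing" is not defined in [O]. The theorem is quoted with polynomial length by Ji, Ogle and Ramsey [JOR1, Theorem 2.3.2] and by Engel [En, §1]. Some authors use the term with no restriction on length. With that reading the theorem would be false, even for trivial coefficients.

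**Proposition 2.** *Let $M=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ and $G=\mathbb Z^2\rtimes_M\mathbb Z$. Then $G$ has a synchronous combing, but $PH^2(G;\mathbb Q)\to H^2(G;\mathbb Q)$ is not surjective.*

The failure of surjectivity for Sol lattices is known; see [JOR2], following Gromov. We include the short argument.

*Proof.* **The combing.** Diagonalizing $M$ embeds $G$ as a cocompact lattice in the group Sol. This is $\mathbb R^3$ with the product
$$(x,y,z)(x',y',z')=(x+e^zx',\ y+e^{-z}y',\ z+z')$$
and the left-invariant metric $e^{-2z}dx^2+e^{2z}dy^2+dz^2$. Let $\rho$ be the distance. Moving one coordinate at a time from $p=(x,y,z)$ to $p'=(x',y',z')$ gives
$$\rho(p,p')\le e^{-z}|x-x'|+e^{z}|y-y'|+|z-z'|. \tag{6}$$

For $t\ge1$ put $a=\sqrt t$. Define $F_t(x,y,z)=(\bar x,\bar y,\bar z)$ by moving each coordinate to the nearest point of the corresponding factor of the box
$$[-a,a]\times[-a,a]\times[-\log a,\log a].$$
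Let $F_0$ be constant at the origin. Each point is fixed by $F_t$ for all large $t$.

Suppose $\rho(p,p')\le1$. Along a shortest path from $p$ to $p'$ the third coordinate stays within $1$ of $z$. Hence $|x-x'|\le3e^z$, $|y-y'|\le3e^{-z}$ and $|z-z'|\le1$. It follows that
$$|\bar x-\bar x'|\le3\min(e^z,a)\le3e^{\bar z},\qquad |\bar y-\bar y'|\le3\min(e^{-z},a)\le3e^{-\bar z}.$$
By (6), $\rho(F_tp,F_tp')\le7$. Subdividing geodesics gives $\rho(F_tp,F_tp')\le7\rho(p,p')+7$ for all $p,p'$.

For $t\ge1$, inequality (6) also gives
$$\rho(F_tp,F_{t+1}p)\le2\sqrt t\,(\sqrt{t+1}-\sqrt t)+\tfrac12\log(1+1/t)\le2,$$
and likewise $\rho(F_0p,F_1p)\le2$.

Let $\pi:\mathrm{Sol}\to G$ send each point to a nearest lattice point. By the Švarc–Milnor lemma, the inclusion of the cocompact lattice $G$ in Sol is a quasi-isometry, and hence so is $\pi$. Therefore $f_t=\pi F_t|_G$ is a combing. The additive constant in the Lipschitz bound is absorbed because $d(g,h)\ge1$ for $g\ne h$.

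**The class.** The group $G$ acts on $\mathbb Z^2$ by affine maps of determinant $1$. Let $c(g_0,g_1,g_2)\in\mathbb Q$ be the signed area of the triangle with vertices $g_i\cdot0$. This is an invariant cocycle. For $u,v\in\mathbb Z^2\subset G$ put
$$T=(0,u,u+v)-(0,v,u+v).$$
Every invariant $1$-cochain vanishes on
$$\partial T=\big[(u,u+v)-(0,v)\big]+\big[(0,u)-(v,u+v)\big].$$
So every cocycle cohomologous to $c$ takes the value $c(T)=\det(u,v)$ on $T$.

Take $u=(1,0)$ and $v=M^ku$ with $k\ge1$. Both simplices of $T$ have size $O(k)$, since $v$ is the conjugate of $u$ by the $k$-th power of the generator of $\mathbb Z$. But $\det(u,v)$ is the $2k$-th Fibonacci number, which grows exponentially. So the class of $c$ has no polynomial representative. ∎

## 4. Degrees at most two

**Theorem 3** (Ogle [O, Theorem B]). *If $G$ is finitely presented with polynomially bounded Dehn function and $A$ is tempered, then $PH^n(G;A)\to H^n(G;A)$ is an isomorphism for $n\le2$.*

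*Proof.* The Lemma and Step 4 give the isomorphism in degrees at most $2$ as soon as $S$ is defined in those degrees. They need only an equivariant chain map $S$ fixing $\varnothing$ such that $S\sigma$ is a signed sum of polynomially many simplices of polynomial size and bounded diameter. We construct one.

For a word $w=s_1\cdots s_l$ in the generators and their inverses, put
$$[w]=\sum_{i=1}^l(s_1\cdots s_{i-1},\ s_1\cdots s_i)\in C_1 .$$
Choose a shortest word $w_g$ for each $g\in G$. Set $S(x)=(x)$ and $S(x,y)=x[w_{x^{-1}y}]$. For $\sigma=(1,g,h)$ we then have $S\partial\sigma=[u]-[v]$, where $u=w_gw_{g^{-1}h}$ and $v=w_h$.

A *move* inserts or deletes a word $r$ that is either of the form $ss^{-1}$ or a cyclic conjugate of a relator or its inverse. Polynomially many moves turn $u$ into $v$. To see this, first pass from $u$ to $vv^{-1}u$. The word $v^{-1}u$ bounds a van Kampen diagram with polynomially many edges. Collapse its $2$-cells one at a time across boundary edges, and then collapse the remaining tree to the base point. Each collapse removes an edge and costs at most two moves. All intermediate words have polynomial length, since each move changes the length by a bounded amount.

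A move between $pq$ and $prq$ changes the associated $1$-chain by
$$\pm\, p[r]=\pm\,\partial\big(p\,(1*[r])\big),$$
by (1) and $\partial[r]=0$. Let $S\sigma$ be the sum of the chains $p(1*[r])$ over all the moves, with signs chosen so that $\partial S\sigma=[u]-[v]$. Extend equivariantly. There are finitely many possible $r$ and polynomially many moves, and each prefix $p$ has polynomial length. So $S$ has the required properties. ∎

## References

- [BS] U. Bader, R. Sauer, *Higher Kazhdan property and unitary cohomology of arithmetic groups*, arXiv:2308.06517.
- [CM] A. Connes, H. Moscovici, *Cyclic cohomology, the Novikov conjecture and hyperbolic groups*, Topology 29 (1990).
- [E+] D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson, W. Thurston, *Word Processing in Groups*, Jones and Bartlett, 1992.
- [En] A. Engel, *Banach strong Novikov conjecture for polynomially contractible groups*, arXiv:1702.02269.
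- [Gr] M. Gromov, *Volume and bounded cohomology*, Publ. Math. IHÉS 56 (1982).
- [JOR1] R. Ji, C. Ogle, B. Ramsey, *Relatively hyperbolic groups, rapid decay algebras, and a generalization of the Bass conjecture*, arXiv:0707.3658.
- [JOR2] R. Ji, C. Ogle, B. Ramsey, *$\mathcal B$-bounded cohomology and applications*, arXiv:1004.4677.
- [JR] R. Ji, B. Ramsey, *The isocohomological property, higher Dehn functions, and relatively hyperbolic groups*, arXiv:0808.3762.
- [LP] A. López Neumann, J. Paucar, *Quantitative polynomial cohomology and applications to $L^p$-measure equivalence*, arXiv:2512.18463.
- [Me] R. Meyer, *Combable groups have group cohomology of polynomial growth*, Q. J. Math. 57 (2006); arXiv:math/0410597.
- [Mi] I. Mineyev, *Straightening and bounded cohomology of hyperbolic groups*, Geom. Funct. Anal. 11 (2001).
- [O] C. Ogle, *Polynomially bounded cohomology and discrete groups*, J. Pure Appl. Algebra 195 (2005); arXiv:1110.0122.
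- [SW] R. Sauer, J. Weis, *Polynomial homological Dehn functions from non-proper actions*, arXiv:2606.25897.
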